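\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\title[Vertex-stabilisers of unbounded class]{Vertex-transitive graphs of given valency with stabilisers of unbounded nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the valencies for which the class of a nilpotent vertex-stabiliser is bounded, both for vertex-transitive graphs and for arc-transitive digraphs. We also show that every finite soluble group of derived length $\ell$ and exponent $e$ embeds in a vertex-stabiliser of a finite connected vertex-transitive graph of valency at most $2\ell e$.
\end{abstract}
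\maketitle

\section{Introduction}

Throughout, groups and digraphs are finite, and digraphs have no loops or repeated arcs. A digraph is a \emph{graph} if the reverse of every arc is an arc, and it is \emph{oriented} if the reverse of no arc is an arc. It is \emph{connected} if its underlying graph is. Given a group $G$ of automorphisms, we call the digraph \emph{$G$-vertex-transitive} if $G$ has one orbit on vertices, and \emph{$G$-arc-transitive} if $G$ also has one orbit on arcs. We write $G_v$ for the stabiliser of a vertex $v$.

The order of $G_v$ is not bounded in terms of the valency, even for connected graphs. In the smallest valencies, however, the structure of $G_v$ is tightly restricted, and in particular a nilpotent $G_v$ has class at most $3$. Our first result decides for which valencies there is any bound on the class.

\begin{theorem}\label{thm:class}
Let $d$ and $c$ be positive integers.
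\begin{enumerate}
\item If $d$ is not squarefree, then there is a connected $G$-arc-transitive oriented digraph of out-valency $d$ such that $G_v$ is nilpotent of class at least $c$. If $d$ is squarefree, then a nilpotent vertex-stabiliser of such a digraph has class at most $3$.
\item If $d\geqslant 4$, then there is a connected $G$-vertex-transitive graph of valency $d$ such that $G_v$ is a $2$-group of class at least $c$. If $d\leqslant 3$, then a nilpotent vertex-stabiliser of such a graph has class at most $2$.
\end{enumerate}
\end{theorem}

Our second result shows that arbitrary extensions can occur in a stabiliser, at a cost in valency that depends only on the number and type of the layers.

\begin{theorem}\label{thm:embed}
Let $\ell\geqslant 1$ and let $A_1,\ldots,A_\ell$ be nontrivial groups. Suppose that $H$ has a series of normal subgroups $H=H_0\geqslant H_1\geqslant\cdots\geqslant H_\ell=1$ such that each $H_{i-1}/H_i$ embeds in some direct power of $A_i$. Then $H$ embeds in the stabiliser $G_v$ of
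\begin{enumerate}
\item a connected $G$-vertex-transitive graph of valency at most $2\sum_i|A_i|$, and of
\item a connected $G$-arc-transitive graph of valency at most $2\ell\prod_i|A_i|^2$.
\end{enumerate}
In particular, if $H$ is soluble of derived length $\ell$ and exponent $e$, then the valency in \textup{(1)} can be taken to be at most $2\ell e$.
\end{theorem}

The upper bounds in Theorem~\ref{thm:class} come from classical theorems of Glauberman~\cite{Glauberman} and Djokovi\'c~\cite{Djokovic}; the examples are the new part. These theorems and their refinements underlie much of the work on large stabilisers, including \cite{BSS,MN,PV,SV}. They raise the question of whether the class of a nilpotent stabiliser is bounded by a function of the valency in general. We have not seen this stated as a conjecture, nor answered, and Theorem~\ref{thm:class} shows that it fails in every case that those two theorems do not cover. The corresponding question for the \emph{exponent} of $G_v$ is a well-known open problem, and we do not settle it here. For the number of generators of $G$, a negative answer was given by Barbieri and Spiga~\cite{BS}.

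Our stabilisers are subgroups of wreath products whose base elements are confined to a window, an idea that goes back to the graphs of Praeger and Xu~\cite{PX}. Section~\ref{sec:windows} sets this up. In Section~\ref{sec:cycle} we let a short window act on a much longer one, and in Section~\ref{sec:layer} we show how to add a layer to any stabiliser. Both theorems are deduced in Section~\ref{sec:proof}.

\section{Some subgroups of wreath products}

\subsection{Coset digraphs and windows}\label{sec:windows}
Permutations act on the right, and $x^g=g^{-1}xg$.

Let $K$ be a core-free subgroup of a group $G$, and let $T\subseteq G\setminus K$ be such that $G=\langle K,T\rangle$. The \emph{coset digraph} of $(K,T)$ has as vertices the right cosets of $K$ in $G$, and as arcs the pairs $(Kg,Ksg)$ with $g\in G$ and $s\in KTK$. It is connected, and $G$ acts on it faithfully and vertex-transitively, with vertex-stabiliser $K$. It is a graph if $KTK$ is closed under inverses. Each double coset $KtK$ contained in $KTK$ contributes
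$$d(K,t):=|K:K\cap K^t|=d(K,t^{-1})$$
to the out-valency. If $T=\{t\}$, then the digraph is $G$-arc-transitive, and it is oriented when $t^{-1}\notin KtK$. Conversely, every connected arc-transitive digraph arises from such a pair $(K,\{t\})$.

Now let $A$ be a nontrivial group and $\Omega$ a set, and consider the wreath product $A^\Omega\rtimes\Sym(\Omega)$. For $X\subseteq\Omega$, let $A^X$ denote the subgroup of functions that are trivial outside $X$. Suppose that $X$ is nonempty and invariant under $P\leqslant\Sym(\Omega)$, and put $K=A^X\rtimes P$. We will use two observations.

First, for $g\in\Sym(\Omega)$ we have $K\cap K^g=A^{X\cap X^g}\rtimes(P\cap P^g)$, and hence
\begin{equation}\label{eq:index}
d(K,g)=|A|^{|X\setminus X^g|}\,d(P,g).
\end{equation}

Second, suppose that $P$ fixes a point $z\notin X$ and that $P\leqslant Y\leqslant\Sym(\Omega)$ with $Y$ transitive. Then
\begin{equation}\label{eq:core}
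\langle K,Y\rangle=A^\Omega\rtimes Y,\quad\text{and $K$ is core-free in this group.}
\end{equation}
Indeed, the $Y$-conjugates of $A^X$ generate $A^\Omega$. Moreover, $A^\Omega\rtimes Y$ acts faithfully and transitively on $A\times\Omega$, and $K$ fixes the point $(1,z)$.

\subsection{Two windows on a cycle}\label{sec:cycle}
Let $p$ be a prime and let $m\geqslant 1$. Put $I=\{-m,\ldots,m\}$, and let $E$ be the vector space over $\FF_p$ with basis $\{u_k\mid k\in I\}$. Set
$$\lambda=4m+1,\qquad L=\lambda|E|+2m,\qquad n=4L+4,$$
and fix a bijection $h\colon E\to\{\lambda,2\lambda,\ldots,|E|\lambda\}$. We work on $\Omega=\ZZ_n$, and write $[a,b]$ for the image in $\Omega$ of the integers from $a$ to $b$.

For $j\in\ZZ$, $\varepsilon\in\{1,-1\}$ and $x\in E$, let
$$(j,\varepsilon,x)=j+\varepsilon h(x)\in\Omega,\qquad \Omega_{j,\varepsilon}=\{(j,\varepsilon,x)\mid x\in E\}.$$
The integers $\varepsilon h(x)$ are distinct multiples of $4m+1$. So the points $(j,\varepsilon,x)$ with $|j|\leqslant 2m$ are pairwise distinct, and they all lie in $[-L,L]$.

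Let $y$ be the permutation of $\Omega$ given by
$$(-\varepsilon k,\varepsilon,x)\mapsto(-\varepsilon k,\varepsilon,x+u_k)\qquad(k\in I,\ \varepsilon=\pm1,\ x\in E),$$
with all other points fixed. Define three further permutations by
$$t\colon j\mapsto j+1,\qquad \rho\colon j\mapsto -j,\qquad \sigma=\rho t\colon j\mapsto 1-j.$$
Both $\rho$ and $\sigma$ are involutions, and $t^\rho=t^{-1}$. Since $\rho$ maps $(j,\varepsilon,x)$ to $(-j,-\varepsilon,x)$, it commutes with $y$. Writing $y_i=y^{t^i}$, we therefore have
$$y_i^t=y_{i+1}\qquad\text{and}\qquad y_i^\rho=y_{-i}.$$
The permutation $y_i$ maps $(i-\varepsilon k,\varepsilon,x)$ to $(i-\varepsilon k,\varepsilon,x+u_k)$ for $k\in I$, and fixes the remaining points.

Let $P=\langle y_i\mid i\in I\rangle$. If $i,k\in I$, then $|i-\varepsilon k|\leqslant 2m$. Hence, for $i\in I$, the support of $y_i$ lies in the union of the pairwise disjoint sets $\Omega_{j,\varepsilon}$ with $|j|\leqslant 2m$. Identify each of these sets with $E$. Then $y_i$ acts on $\Omega_{j,\varepsilon}$ as the translation by $u_{\varepsilon(i-j)}$ if $|i-j|\leqslant m$, and trivially otherwise. It follows that $P$ is an elementary abelian $p$-group that fixes every point outside $[-L,L]$. On $\Omega_{0,1}$, the generator $y_i$ acts as the translation by $u_i$. Thus $|P|=p^{2m+1}$ and $P$ acts regularly on $\Omega_{0,1}$.

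Choose $x$ with $h(x)=|E|\lambda$. Taking $\varepsilon=1$ and $k=-m$, we see that $y_{m+1}$ moves the point $(2m+1,1,x)=L+1$, and so $y_{m+1}\notin P$. As $P^\rho=P$ and $P^\sigma=P^t=\langle y_{-m+1},\ldots,y_{m+1}\rangle$, this gives
$$d(P,\rho)=1,\qquad d(P,t)=d(P,\sigma)=p.$$

Now take $A=\C_p$ and $X=[-L,L+1]$, and let
$$K=A^X\rtimes P.$$
We have $|X\setminus X^t|=|X\setminus X^\rho|=1$ and $X^\sigma=X$. By \eqref{eq:index},
\begin{equation}\label{eq:valencies}
d(K,t)=p^2,\qquad d(K,\rho)=d(K,\sigma)=p.
\end{equation}

Let $z=2L+1$, a point outside $X$ that is fixed by $P$. Since $\langle t\rangle$ is transitive and $t=\rho\sigma$, it follows from \eqref{eq:core} that $K$ is core-free in both $\langle K,t\rangle$ and $\langle K,\rho,\sigma\rangle$. The images of $z$ under $t^{-1}$, $1$, $t$, $\rho$ and $\sigma$ are $z-1$, $z$, $z+1$, $z+2$ and $z+3$, respectively, and all of these are fixed by $P$. So if $g$ is one of these five permutations, then every element of $PgP$ maps $z$ to $z^g$. As $KgK$ projects onto $PgP$, we conclude that
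\begin{equation}\label{eq:distinct}
Kt^{-1}K,\quad K,\quad KtK,\quad K\rho K,\quad K\sigma K\quad\text{are pairwise distinct.}
\end{equation}

Finally, $K$ is a $p$-group containing $A^{\Omega_{0,1}}\rtimes P$, which is the regular wreath product $\C_p\wr\C_p^{2m+1}$. Identify its base group with the group algebra $\FF_p[P]$, and let $b$ be the element of the base group corresponding to $1$. The left-normed commutator $[b,y_{-m},\ldots,y_m]$ corresponds to $\prod_{i\in I}(y_i-1)$. This is a signed sum of $2^{2m+1}$ distinct elements of $P$, so it is nonzero. Hence
\begin{equation}\label{eq:class}
\text{$K$ has nilpotency class at least $2m+2$.}
\end{equation}

\subsection{Adding a layer}\label{sec:layer}
The next result is the inductive step in the proof of Theorem~\ref{thm:embed}. Its point is that the valency grows by an amount that depends on neither $|K|$ nor $r$.

\begin{proposition}\label{prop:layer}
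Let $G=\langle K,t_1,\ldots,t_k\rangle$, where $k\geqslant0$ and $K$ is core-free in $G$. Let $A$ be a nontrivial group and let $r\geqslant1$. Then there is a group
$$G^+=\langle K^+,t_1,\ldots,t_k,t_{k+1}\rangle$$
containing $G$ such that
\begin{enumerate}
\item $K^+=A^X\rtimes K$, where $X$ is a $K$-set with at least $r$ regular orbits;
\item $K^+$ is core-free in $G^+$;
\item $d(K^+,t_i)=d(K,t_i)$ for $i\leqslant k$, and $d(K^+,t_{k+1})=|A|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $S\leqslant K$, write $[G:S]$ for the $G$-set of right cosets of $S$. Let $X$ be the disjoint union of $r$ copies of $[G:S]$ for each subgroup $S$ of $K$. Let $\Omega=X\cup\{\infty\}$, where $\infty$ is a new point fixed by $G$. The copies of $[G:1]$ show that $G$ acts faithfully, so we regard it as a subgroup of $\Sym(\Omega)$. They also provide at least $r$ regular $K$-orbits.

Sort the $K$-orbits on $\Omega$ by their isomorphism type as $K$-sets. Choose $u\in\Sym(\Omega)$ that commutes with $K$ and permutes the orbits of each type in a single cycle. Since $K$ fixes a point of $[G:K]\subseteq X$, the permutation $u$ moves $\infty$.

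We claim that $Y=\langle G,u\rangle$ is transitive. For $S\leqslant K$, the $K$-orbits isomorphic to $[K:S]$ all lie in one $Y$-orbit, say $O(S)$. Each copy of $[G:S]$ contains such a $K$-orbit, and so is contained in $O(S)$. Also $\infty\in O(K)$. It therefore suffices to prove that $O(S)=O(1)$, which we do by induction on $|S|$.

Suppose that $S\neq1$. As $K$ is core-free, there is $g\in G$ with $S^g\not\leqslant K$. The stabiliser in $K$ of the point $Sg\in[G:S]$ is $K\cap S^g$, which has order less than $|S|$. This point lies in both $O(S)$ and $O(K\cap S^g)$, so $O(S)=O(K\cap S^g)=O(1)$. The claim follows.

Put $K^+=A^X\rtimes K$, $t_{k+1}=u$ and $G^+=A^\Omega\rtimes Y$. By \eqref{eq:core} with $z=\infty$, the group $G^+$ is generated as stated and $K^+$ is core-free in it. For $i\leqslant k$ we have $X^{t_i}=X$, while $|X\setminus X^u|=1$ and $K^u=K$. Thus (3) follows from \eqref{eq:index}.
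\end{proof}

\section{Proofs of Theorems~\ref{thm:class} and~\ref{thm:embed}}\label{sec:proof}

\subsection*{The examples in Theorem~\ref{thm:class}}
We use the notation of Section~\ref{sec:cycle}, with $m$ chosen so that $2m+2\geqslant c$. By \eqref{eq:class}, $K$ is a $p$-group of class at least $c$.

Suppose that $d=p^2q$, with $p$ prime. By \eqref{eq:valencies} and \eqref{eq:distinct}, the coset digraph of $(K,\{t\})$ is oriented and has out-valency $p^2$. This deals with the case $q=1$.

If $q>1$, let $Q$ be one coordinate subgroup of the base group of $\C_q\wr\C_3$, and let $s$ generate the top group. Then $Q$ is core-free in $\langle Q,s\rangle$ and $d(Q,s)=q$. Put
$$K_1=K\times Q,\qquad t_1=(t,s),\qquad G_1=\langle K_1,t_1\rangle.$$
A normal subgroup of $G_1$ contained in $K_1$ projects to normal subgroups of $\langle K,t\rangle$ and $\langle Q,s\rangle$ contained in $K$ and $Q$, respectively. So $K_1$ is core-free in $G_1$. We have $d(K_1,t_1)=p^2q$, and projecting to the first factor shows that $t_1^{-1}\notin K_1t_1K_1$. As $K_1$ is nilpotent of class at least $c$, the coset digraph of $(K_1,\{t_1\})$ is the example required in (1).

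For (2), take $p=2$ and $G=\langle K,\rho,\sigma\rangle$. Since $\rho$ and $\sigma$ are involutions, the coset digraph of $(K,\{\rho,\sigma\})$ is a graph. By \eqref{eq:valencies} and \eqref{eq:distinct}, it has valency $4$. For $d>4$, take its Cartesian product with the cube of dimension $d-4$. This is a connected graph of valency $d$ on which $G\times\C_2^{d-4}$ acts vertex-transitively with stabiliser $K$.

\subsection*{The bounds in Theorem~\ref{thm:class}}
We use the following theorem of Glauberman~\cite{Glauberman}. Let $\varphi$ be an isomorphism between two subgroups of index $p$ in a $p$-group $R$, and let $N$ be the largest subgroup that $\varphi$ maps onto itself. Then $N$ is normal in $R$, and $R/N$ has class at most $3$.

Let $G=\langle K,t\rangle$, where $K$ is nilpotent and core-free and $d(K,t)$ is squarefree. Let $R$ be the Sylow $p$-subgroup of $K$. Then $R\cap R^t$ is the Sylow $p$-subgroup of $K\cap K^t$, so $d(R,t)$ is $1$ or $p$. In the first case $R$ is normal in $G$, and hence trivial. In the second, apply Glauberman's theorem to the isomorphism $R\cap R^{t^{-1}}\to R\cap R^t$ given by conjugation by $t$. The subgroup $N$ is normalised by $t$. It is normal in $R$, and hence in the nilpotent group $K$. So $N=1$ and $R$ has class at most $3$. This holds for every $p$, which completes the proof of (1).

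Now consider a connected $G$-vertex-transitive graph of valency at most $3$ with $G_v$ nilpotent. The group induced by $G_v$ on the neighbours of $v$ has order at most $3$. If this group is semiregular, then connectedness implies that $G_v$ acts faithfully on the neighbours, and so is abelian. Otherwise the valency is $3$ and the induced group has order $2$. In that case $G_v$ is a $2$-group of class at most $2$, by Djokovi\'c's theorem~\cite{Djokovic}; see also~\cite{BSS}. This completes the proof of (2).\qed

\subsection*{Proof of Theorem~\ref{thm:embed}}
We construct, for $0\leqslant i\leqslant\ell$, a group $G_i=\langle K_i,t_1,\ldots,t_i\rangle$ such that $K_i$ is core-free in $G_i$, the group $H/H_i$ embeds in $K_i$, and $d(K_i,t_j)=|A_j|$ for $j\leqslant i$. Start with $G_0=K_0=1$.

Given $G_{i-1}$, choose $r\geqslant 1$ such that $H_{i-1}/H_i$ embeds in $A_i^r$. Let $G_i$ and $K_i$ be the groups obtained from Proposition~\ref{prop:layer} with $A=A_i$. Only the embedding needs to be checked. Write $B$ for a subgroup of $K_{i-1}$ isomorphic to $H/H_{i-1}$. By the Kaloujnine--Krasner theorem~\cite{KK}, an extension of a group $N$ by $B$ embeds in the regular wreath product $N\wr B$. So $H/H_i$ embeds in $A_i^r\wr B$. Each regular orbit of $K_{i-1}$ on $X$ contains a regular orbit of $B$. If $X_0$ is a union of $r$ regular $B$-orbits, then
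$$A_i^r\wr B\cong A_i^{X_0}\rtimes B\leqslant K_i,$$
as required.

Write $G=G_\ell$ and $K=K_\ell$. No $t_j$ lies in $K$, because $d(K,t_j)>1$. The coset digraph of $(K,\{t_1^{\pm1},\ldots,t_\ell^{\pm1}\})$ is a connected $G$-vertex-transitive graph of valency at most $2\sum_j|A_j|$, and its stabiliser $K$ contains a copy of $H$. This proves (1).

For (2), let $w$ generate the top group of $G\wr\C_{2\ell}$, acting by a cyclic shift of the coordinates. Put
$$s=(t_1,\ldots,t_\ell,t_1^{-1},\ldots,t_\ell^{-1}),\qquad \widehat K=K^{2\ell}\rtimes\langle w\rangle,\qquad \widehat G=\langle\widehat K,s\rangle.$$
The group $\widehat G\cap G^{2\ell}$ contains $K^{2\ell}$ and all cyclic shifts of $s$, so it projects onto $G$ in every coordinate.

Let $N$ be the core of $\widehat K$ in $\widehat G$. Each coordinate projection of $N\cap K^{2\ell}$ is then a normal subgroup of $G$ contained in $K$, so $N\cap K^{2\ell}=1$. Both $N$ and $K^{2\ell}$ are normal in $\widehat K$, so $N$ centralises $K^{2\ell}$. Since $K\neq1$, an element of $\widehat K\setminus K^{2\ell}$ permutes the factors of $K^{2\ell}$ nontrivially. Hence $N\leqslant K^{2\ell}$, and so $N=1$.

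As $s\notin\widehat K$ and $s^{w^\ell}=s^{-1}$, the coset digraph of $(\widehat K,\{s\})$ is a connected $\widehat G$-arc-transitive graph. Its stabiliser contains a copy of $H$, and its valency is
$$d(\widehat K,s)\leqslant 2\ell\cdot d(K^{2\ell},s)=2\ell\prod_j|A_j|^2.$$
This proves (2).

Finally, an abelian group of exponent dividing $e$ embeds in a direct power of $\C_e$. The last assertion therefore follows by applying (1) to the derived series of $H$, with every $A_i$ equal to $\C_e$.\qed

\section{Concluding remarks}

\begin{remark}
In Section~\ref{sec:cycle}, replace $X$ by $[-L,L]$. Then $d(K,t)=p^2$ as before, but now $\rho$ normalises $K$. As $\rho$ inverts $t$, it induces a permutation of the vertices of the coset digraph of $(K,\{t\})$ that fixes a vertex and reverses the orientation. The underlying graph, of valency $2p^2$, is thus arc-transitive. Taking $p=2$, we obtain $8$-valent arc-transitive graphs whose stabilisers are $2$-groups of unbounded class. We have not determined all the valencies for which this happens in arc-transitive graphs.
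\end{remark}

\begin{remark}
The group $K$ of Section~\ref{sec:cycle} is an extension of one elementary abelian $p$-group by another. So it is metabelian and has exponent $p^2$, however large its class. In Theorem~\ref{thm:embed}, on the other hand, the bound on the valency grows with the number of layers. Neither construction gives stabilisers of unbounded exponent or derived length in a fixed valency, and we do not know whether these exist. The theorems do show that a bound on the exponent cannot be obtained by first bounding the class.
\end{remark}

\begin{remark}
An iterated wreath product of $\ell$ copies of $\C_2$ has derived length $\ell$, and has a normal series with $\ell$ elementary abelian factors. When every $A_i$ is $\C_2$, the stabiliser built in the proof of Theorem~\ref{thm:embed}(1) is a $2$-group and the valency is at most $4\ell$. Any bound on the derived length of a soluble stabiliser must therefore grow at least linearly with the valency.
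\end{remark}

\end{document}
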